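\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,framed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Ffunc}{\mathsf{F}}
\newcommand{\prhi}{\mathsf{LOI}_\times}
\newcommand{\rhi}{\mathsf{LOI}_\supseteq}
\newcommand{\pd}{\mathsf{PD}}
\newcommand{\Fil}{\mathsf{Fil}}
\newcommand{\inn}{{\cap}\text{-}\mathsf{Mon}}
\newcommand{\grpd}{\mathsf{GrPD}}
\newcommand{\fnc}{\mathsf{Fnc}_{\geq 0}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Ima}{im}
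\DeclareMathOperator{\spn}{span}

\title{Grassmannian Persistence Diagrams and Harmonic Barcodes:\\
A Short Proof via One Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of G\"ulen, M\'emoli and Wan
that an orthogonal projection carries the Grassmannian persistence diagram of a
$1$-parameter filtration isomorphically onto its harmonic barcode. We show, directly
from the definitions, that the two subspaces attached to a segment are complements of
the same subspace in the same ambient space. The proof uses no homology groups, no
quotient spaces and no dimension counts. The splitting behind it also yields the
M\"obius inversion and transversality properties of these diagrams in one step. We
include complete proofs of their relations to persistent Laplacians and to treegrams,
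and of their stability. Finally, we find that the harmonic barcode is itself an
iterated orthogonal difference of persistent Laplacian kernels.
\end{abstract}

\tableofcontents

\section{Introduction}

A persistence diagram counts the features of a filtration that are born at time $i$
and die at time $j$. Once the chain space carries an inner product, this count can be
upgraded to a canonical space of cycles in two ways:
\begin{enumerate}
\item by the \emph{harmonic barcode} $\cP^{i,j}$ of Basu and Cox~\cite{BC}, which is
the orthogonal complement of one space of harmonic cycles, $\cN^{i,j}$, inside
another, $\cM^{i,j}$;
\item by the \emph{Grassmannian persistence diagram} $G_{i,j}$ of G\"ulen, M\'emoli
and Wan~\cite{GMW,GMWmulti}, which is an iterated orthogonal difference of the
birth-death spaces $W_{i,j}$.
\end{enumerate}

These subspaces differ in general. However, by~\cite[Theorem 9]{GMW}, orthogonal
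projection onto $(\cN^{i,j})^\perp$ restricts to an isomorphism
$G_{i,j}\to\cP^{i,j}$. The proof given there, which is the only one we know of,
composes five isomorphisms
\begin{equation}\label{eq:old}
G_{i,j}\;\to\;\frac{W_{i,j}}{W_{i-1,j}+W_{i,j-1}}\;\to\;
\frac{\tilde M^{i,j}}{\tilde N^{i,j}}\;\to\;\frac{M^{i,j}}{N^{i,j}}\;\to\;
\frac{\cM^{i,j}}{\cN^{i,j}}\;\to\;\cP^{i,j}
\end{equation}
and then computes the composite. Here $M^{i,j}$ and $N^{i,j}$ are spaces of homology
classes, and tildes denote their preimages in the cycle space. The second arrow
relies on two lemmas about filtrations over arbitrary posets~\cite[Lemmas 4.13 and
4.14]{GMWmulti}. The fourth relies on the natural isomorphism between homology and
harmonic homology~\cite{BC}.

We replace all of~\eqref{eq:old} with one equality between subspaces of the chain
space:
\[
\cM^{i,j}=\cN^{i,j}\oplus G_{i,j}.
\]
The theorem follows because every complement of a subspace projects isomorphically
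onto the orthogonal complement.

\subsection{Contributions and Organization of the Paper}

The abstract of~\cite{GMW} announces three comparison theorems, concerning harmonic
barcodes, persistent Laplacians and treegrams. We take the first as the main theorem,
since its proof is the most involved, and we prove all three.

In Section~\ref{sec:inversion}, we prove a splitting lemma for two flags of subspaces
(Lemma~\ref{lem:split}). Intersecting the splitting with a boundary space gives the
M\"obius inversion and transversality properties together
(Proposition~\ref{prop:mobius}). In~\cite{GMW}, the former is imported
from~\cite{GMWmulti} and the latter needs a separate dimension count.

In Section~\ref{sec:relations}, we turn to the comparison theorems.
\begin{itemize}
\item In Section~\ref{sec:harmonic}, we prove the main theorem
(Theorem~\ref{thm:main}) by intersecting the same splitting with the orthogonal
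complement of a boundary space. Only Sections~\ref{sec:prelim} and~\ref{sec:split}
are needed for this. The argument also covers infinite bars.
\item In Section~\ref{sec:laplacian}, we take orthogonal differences of persistent
Laplacian kernels in both indices. One order gives $G_{i,j}$, as in~\cite{GMW}, and
the other gives $\cP^{i,j}$ (Theorem~\ref{thm:laplacian}). The second fact appears to
be new.
\item In Section~\ref{sec:treegrams}, we recover treegrams and finite ultrametrics
(Theorem~\ref{thm:treegram} and Corollary~\ref{cor:ultra}).
\end{itemize}
The arguments of~\cite{GMW} for Laplacians and treegrams are already short. We follow
them, supply the facts that they import, and claim no further simplification there.

Section~\ref{sec:discussion} contains closing comments, and
Appendix~\ref{app:stability} deduces the edit distance inequalities of~\cite{GMW}
from Proposition~\ref{prop:mobius}. We do not revisit the algorithms of~\cite{GMW}.

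\subsection{Related work}

\paragraph{Pairs of Flags.}
Lemma~\ref{lem:split} is a form of the butterfly lemma of Zassenhaus~\cite{Zas}, with
a complement in place of a quotient. Likewise, Proposition~\ref{prop:mobius} is a
concrete form of the classical fact that two chains in a modular lattice generate a
distributive lattice~\cite[Section III.7]{Bir}. Pairs of filtrations have been used in
persistence by Crawley-Boevey~\cite{CB}, Henselman and Ghrist~\cite{HG}, and Ghrist
and Henselman-Petrusek~\cite{GH}. Kirchner and Vittorietti~\cite{KV} recently gave a
similar direct sum decomposition of the chain spaces underlying persistent Laplacians.

\paragraph{Grassmannian Persistence Diagrams.}
Our proof shares some elementary observations with the original one. The space
$S_{i,j}$ below is the space $\tilde M^{i,j}$ of~\eqref{eq:old}, as described
in~\cite[Lemma 4.13]{GMWmulti}. The directness step in Lemma~\ref{lem:split}
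corresponds to the injectivity step in~\cite[Section 5.2]{GMW}, and the orthogonality
of $G_{i,j}$ to the boundaries at time $i$ is used there to simplify the
composite~\eqref{eq:old}. We use this orthogonality instead to place $G_{i,j}$ inside
$\cM^{i,j}$, after which none of the five maps has to be constructed. For a different
approach to cycle representatives, through M\"obius homology, see Rask~\cite{Rask}.

\paragraph{Harmonic Persistent Homology and Persistent Laplacians.}
A recent account of harmonic barcodes is given by Basu, Guzm\'an-S\'aenz and
Parida~\cite{BGP}. Persistent Laplacians originate in~\cite{Lie,WNW}. The description
of their kernels that we reprove in Section~\ref{sec:laplacian} can be found
in~\cite{MWW}.

\section{Preliminaries}\label{sec:prelim}

In this section, we fix notation and record two rules for computing with subspaces.

\paragraph{Differences of Subspaces.}
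Let $V$ be a finite-dimensional real inner product space. For subspaces
$X,Y\subseteq V$, write $X\ominus Y:=X\cap Y^\perp$, and let $\proj_X$ be the
orthogonal projection onto $X$. The symbol $\oplus$ denotes an internal direct sum,
not necessarily orthogonal. We have
\begin{align}
X\cap(Y+U)&=(X\cap Y)+U &&\text{if } U\subseteq X,\label{eq:modular}\\
(X\ominus Y)\ominus(U\ominus T)&=X\ominus(Y+U) &&\text{if } T\subseteq Y\cap U.
\label{eq:double}
\end{align}
The first rule is the modular law: for $u\in X$, we have $y+u\in X$ if and only if
$y\in X$. In the second, the left side is $X\ominus(Y+(U\ominus T))$, and
$Y+(U\ominus T)=Y+T+(U\ominus T)=Y+U$.

\paragraph{Segments and Pairs of Flags.}
We identify a finite linear poset $\{\ell_1<\dots<\ell_n\}$ with $\{1,\dots,n\}$ and
write $n+1$ for $\infty$. A \emph{segment} is a pair $(i,j)$ with $1\le i\le n$ and
$i\le j\le n+1$. It is \emph{diagonal} if $i=j$. We write $(a,b)\le(i,j)$ if $a\le i$
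and $b\le j$. A \emph{pair of flags} in $V$ consists of subspaces
\[
0=Z_0\subseteq Z_1\subseteq\dots\subseteq Z_n,\qquad
0=B_0\subseteq B_1\subseteq\dots\subseteq B_n\subseteq B_{n+1}=V
\]
with $B_i\subseteq Z_i$ for $i\le n$. Its \emph{birth-death spaces} are
\[
W_{i,j}:=Z_i\cap B_j\qquad(0\le i\le n,\ 0\le j\le n+1).
\]

\paragraph{Simplicial Filtrations.}
Let $\Ffunc=(K_1\subseteq\dots\subseteq K_n=K)$ be a filtration of a finite simplicial
complex, put $K_0:=\emptyset$, and fix a degree $\rho\ge0$. Give the real chain spaces
of $K$ any inner products. The spaces $Z_i$ of $\rho$-cycles and $B_i$ of
$\rho$-boundaries of $K_i$ form a pair of flags in $V=C_\rho^K$. On segments, $W$ is
then the function denoted $\mathsf{ZB}_\rho^\Ffunc$ in~\cite{GMW}.

\begin{framed}
\noindent The conventions $Z_0=0$ and $B_{n+1}=V$ let every argument below treat the
first birth time and the infinite death time like any other.
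\end{framed}

\section{\texorpdfstring{$\times$}{x}-Linear Orthogonal Inversion on a Pair of Flags}
\label{sec:inversion}

In this section, we fix a pair of flags. We prove the splitting lemma in
Section~\ref{sec:split} and apply it to M\"obius inversion in
Section~\ref{sec:mobius}.

\subsection{The Splitting Lemma}\label{sec:split}

\begin{definition}[Grassmannian persistence diagram~\cite{GMW}]\label{def:gpd}
The \emph{$\times$-Linear Orthogonal Inverse} $G=\prhi(W)$ is the function on segments
given by $G_{i,i}:=W_{i,i}\ominus W_{i-1,i}$ and
\[
G_{i,j}:=(W_{i,j}\ominus W_{i,j-1})\ominus(W_{i-1,j}\ominus W_{i-1,j-1})
\qquad(i<j).
\]
When the flags come from $\Ffunc$, it is the \emph{degree-$\rho$ Grassmannian
persistence diagram} of $\Ffunc$.
\end{definition}

As in~\cite{GMW}, the two cases combine into
\begin{equation}\label{eq:G}
G_{i,j}=W_{i,j}\ominus(W_{i-1,j}+W_{i,j-1}).
\end{equation}
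For $i<j$ this is~\eqref{eq:double}, and for $i=j$ it holds because
$W_{i,i-1}=B_{i-1}\subseteq W_{i-1,i}$. For $1\le i\le n$ and $0\le j\le n+1$, put
\begin{equation}\label{eq:S}
S_{i,j}:=Z_{i-1}+W_{i,j}=Z_i\cap(Z_{i-1}+B_j),
\end{equation}
where the second equality is~\eqref{eq:modular}.

\begin{lemma}[Splitting]\label{lem:split}
For every segment $(i,j)$, we have $S_{i,j}=S_{i,j-1}\oplus G_{i,j}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:G}, $W_{i,j}=W_{i-1,j}+W_{i,j-1}+G_{i,j}$. Adding $Z_{i-1}$, which
contains $W_{i-1,j}$, gives $S_{i,j}=S_{i,j-1}+G_{i,j}$. Now let $g=z+w\in G_{i,j}$
with $z\in Z_{i-1}$ and $w\in W_{i,j-1}$. Then $z=g-w\in B_j$, so $z\in W_{i-1,j}$.
By~\eqref{eq:G}, $g$ is orthogonal to $z$ and to $w$, and hence $g=0$.
\end{proof}

\subsection{M\"obius Inversion and Transversality}\label{sec:mobius}

In the language of~\cite{GMW}, the next statement says that $G$ is a monoidal M\"obius
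inverse of $W$ and that its values form a transverse family. It is not needed for the
main theorem.

\begin{proposition}\label{prop:mobius}
For every segment $(i,j)$, we have $W_{i,j}=\bigoplus_{(a,b)\le(i,j)}G_{a,b}$.
\end{proposition}

\begin{proof}
Since $S_{i,i-1}=Z_{i-1}$, repeated use of Lemma~\ref{lem:split} gives
\[
S_{i,j}=Z_{i-1}\oplus G_{i,i}\oplus\dots\oplus G_{i,j}.
\]
Intersect with $B_j$, which contains $G_{i,i},\dots,G_{i,j}$. By~\eqref{eq:S}
and~\eqref{eq:modular}, the result is
$W_{i,j}=W_{i-1,j}\oplus G_{i,i}\oplus\dots\oplus G_{i,j}$. Now induct on $i$,
starting from $W_{0,j}=0$.
\end{proof}

\section{Relations to Other Constructions}\label{sec:relations}

In this section, the flags come from a filtration $\Ffunc$. We compare $G$ with
harmonic barcodes, persistent Laplacians and treegrams, in that order.

\subsection{Harmonic Barcodes}\label{sec:harmonic}

\begin{definition}[Harmonic barcode~\cite{BC}]\label{def:harmonic}
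Let $\cH_i:=Z_i\ominus B_i$, and for $i\le j$ let $\gamma^{i,j}$ be the restriction of
$\proj_{B_j^\perp}$ to $\cH_i$. For a segment $(i,j)$, put
\[
\cM^{i,j}:=(\gamma^{i,j})^{-1}\big(\Ima\gamma^{i-1,j}\big).
\]
For $i<j$, put $\cN^{i,j}:=\cM^{i,j-1}$ and $\cP^{i,j}:=\cM^{i,j}\ominus\cN^{i,j}$.
The function $(i,j)\mapsto\cP^{i,j}$ is the \emph{degree-$\rho$ harmonic barcode} of
$\Ffunc$.
\end{definition}

Since $\gamma^{i,n+1}=0$, this gives $\cP^{i,n+1}=\cH_i\ominus\cM^{i,n}$, which is the
usual definition for infinite bars~\cite[Definition 1.11]{BGP}.

\begin{theorem}[{Main theorem; cf.~\cite[Theorem 9]{GMW}}]\label{thm:main}
For every segment $(i,j)$ with $i<j$, we have $\cM^{i,j}=\cN^{i,j}\oplus G_{i,j}$, and
\[
\proj_{(\cN^{i,j})^\perp}:G_{i,j}\to\cP^{i,j}
\]
is an isomorphism.
\end{theorem}

\begin{proof}
Let $i\le k\le n+1$. The kernel of $\proj_{B_k^\perp}$ is $B_k$, so a vector of
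$\cH_i$ lies in $\cM^{i,k}$ exactly when it lies in $\cH_{i-1}+B_k$. This sum equals
$Z_{i-1}+B_k$, because $Z_{i-1}=\cH_{i-1}+B_{i-1}$ and $B_{i-1}\subseteq B_k$. Thus,
by~\eqref{eq:S},
\begin{equation}\label{eq:M}
\cM^{i,k}=S_{i,k}\cap B_i^\perp.
\end{equation}
As $i<j$, we have $B_i\subseteq W_{i,j-1}$, so $G_{i,j}\subseteq B_i^\perp$
by~\eqref{eq:G}. Intersecting the splitting of Lemma~\ref{lem:split} with $B_i^\perp$
therefore gives $\cM^{i,j}=\cN^{i,j}\oplus G_{i,j}$, by~\eqref{eq:modular}. The
projection maps $\cM^{i,j}$ onto $\cP^{i,j}$ with kernel $\cN^{i,j}$, so it maps the
complement $G_{i,j}$ isomorphically onto $\cP^{i,j}$.
\end{proof}

\begin{remark}[Infinite bars]
For $j=n+1$, \eqref{eq:G} shows that $G_{i,j}$ is orthogonal to
$S_{i,n}\supseteq\cN^{i,j}$. The projection is then the identity, so
$G_{i,n+1}=\cP^{i,n+1}$.
\end{remark}

\begin{remark}[The first birth time]
The definitions in~\cite[Section 5.2]{GMW} set $K_0=K_1$, whereas we set
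$K_0=\emptyset$. This matters only for $i=1$, where the change is necessary. Indeed,
$K_0=K_1$ forces $\cM^{1,j}=\cN^{1,j}=\cH_1$ and hence $\cP^{1,j}=0$. Yet if $K_1$
consists of two vertices $a,b$ and $K_2$ adds the edge between them, then
$G_{1,2}=\spn\{b-a\}$ in degree $0$. Our convention agrees
with~\cite[Example 1.1]{BC}.
\end{remark}

\subsection{Persistent Laplacians}\label{sec:laplacian}

For $1\le i\le k\le n$, let $\partial$ be the boundary map on $C_\rho^{K_i}$. Let $d$
be the boundary map into $C_\rho^{K_i}$ from the space of those $(\rho+1)$-chains of
$K_k$ whose boundary lies in $C_\rho^{K_i}$. The \emph{persistent Laplacian} is the
operator $\Delta^{i,k}:=dd^*+\partial^*\partial$ on $C_\rho^{K_i}$. Put
\[
L_{i,j}:=\ker\Delta^{i,j-1}\quad(1\le i<j\le n+1),\qquad L_{0,j}:=0,\qquad
L_{i,n+2}:=0.
\]
With these conventions, the left side of~\eqref{eq:deathfirst} below is the
\emph{$\supseteq$-Linear Orthogonal Inverse} $\rhi(L)$ of~\cite{GMW}, including its
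boundary cases. Thus~\eqref{eq:deathfirst} is~\cite[Theorem 10]{GMW}.

\begin{theorem}\label{thm:laplacian}
For every segment $(i,j)$ with $i<j$,
\begin{align}
(L_{i,j}\ominus L_{i,j+1})\ominus(L_{i-1,j}\ominus L_{i-1,j+1})&=G_{i,j},
\label{eq:deathfirst}\\
(L_{i,j}\ominus L_{i-1,j})\ominus(L_{i,j+1}\ominus L_{i-1,j+1})&=\cP^{i,j}.
\label{eq:birthfirst}
\end{align}
\end{theorem}

\begin{proof}
We have $\langle\Delta^{i,k}x,x\rangle=\|d^*x\|^2+\|\partial x\|^2$ and
$\Ima d=C_\rho^{K_i}\cap B_k=W_{i,k}$. Hence
\[
L_{a,b}=Z_a\ominus W_{a,b-1},
\]
and this remains true for $a=0$ and for $b=n+2$. Next, if $U\subseteq Y\subseteq X$,
then $X\ominus(X\ominus Y)=Y$, and intersecting with $U^\perp$ gives
\begin{equation}\label{eq:cancel}
(X\ominus U)\ominus(X\ominus Y)=Y\ominus U.
\end{equation}
Thus $L_{a,j}\ominus L_{a,j+1}=W_{a,j}\ominus W_{a,j-1}$ for $a\in\{i-1,i\}$, which
turns~\eqref{eq:deathfirst} into Definition~\ref{def:gpd}.

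In the other order, \eqref{eq:double} gives
$L_{i,b}\ominus L_{i-1,b}=Z_i\ominus S_{i,b-1}$ for $b\in\{j,j+1\}$.
By~\eqref{eq:cancel}, the left side of~\eqref{eq:birthfirst} is
$S_{i,j}\ominus S_{i,j-1}$. Since $B_i\subseteq S_{i,j-1}$, \eqref{eq:M}
and~\eqref{eq:double} give the same value for the right side:
\begin{equation}\label{eq:P}
\cP^{i,j}=(S_{i,j}\ominus B_i)\ominus(S_{i,j-1}\ominus B_i)=S_{i,j}\ominus S_{i,j-1}.
\end{equation}
This proves~\eqref{eq:birthfirst}.
\end{proof}

\begin{example}
Add a vertex $a$ at time $1$, a vertex $b$ at time $2$ and the edge $ab$ at time $3$.
In degree $0$, with $a,b$ orthonormal, we have $L_{2,3}=\spn\{a,b\}$,
$L_{2,4}=\spn\{a+b\}$ and $L_{1,3}=L_{1,4}=\spn\{a\}$. The two orders give
$G_{2,3}=\spn\{b-a\}$ and $\cP^{2,3}=\spn\{b\}$. Both are complements of
$\cN^{2,3}=\spn\{a\}$ in $\cM^{2,3}=\spn\{a,b\}$.
\end{example}

\subsection{Treegrams}\label{sec:treegrams}

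Let $\rho=0$, let $K$ be connected, and let the filtration times $\ell_i$ be real
numbers. The \emph{treegram} of $\Ffunc$ records, for each time $\ell_i$, the vertex
set of $K_i$ and its partition into connected components.

\begin{theorem}[{\cite[Theorem 12]{GMW}}]\label{thm:treegram}
The treegram and the degree-$0$ Grassmannian persistence diagram of $\Ffunc$ determine
each other.
\end{theorem}

\begin{proof}
The flags determine $G$ by definition, and $G$ determines $Z_i=W_{i,n+1}$ and
$B_i=W_{i,i}$ by Proposition~\ref{prop:mobius}. The treegram determines the flags:
$Z_i$ is spanned by the vertices of $K_i$, and $B_i$ by the differences of vertices in
a common component. Conversely, a vertex lies in $K_i$ exactly when it lies in $Z_i$.
Two vertices $x,y$ of $K_i$ share a component exactly when $x-y\in B_i$, because the
coefficients of a boundary sum to zero on each component.
\end{proof}

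\begin{corollary}[\cite{GMW}]\label{cor:ultra}
A finite ultrametric space $(X,u)$ is determined by the degree-$0$ Grassmannian
persistence diagram of its Vietoris-Rips filtration.
\end{corollary}

\begin{proof}
The filtration is indexed by the values $\ell_i$ of $u$. The relation
$u(x,y)\le\ell_i$ is an equivalence relation, so its classes are the components of
$K_i$. Hence $u(x,y)=\min\{\ell_i: x-y\in B_i\}$, and $G$ determines each $B_i$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Since $S_{i,n+1}=Z_i=S_{i+1,i}$ for $i<n$, the spaces $S_{i,j}$ form a single flag
when the segments are listed lexicographically. By Lemma~\ref{lem:split}, the
$G_{i,j}$ are complements of its successive steps. By~\eqref{eq:P}, the $\cP^{i,j}$
are the orthogonal complements of its off-diagonal steps. In other words, the harmonic
barcode is obtained by applying block Gram--Schmidt orthogonalization to the
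Grassmannian persistence diagram in lexicographic order and then discarding the
diagonal.

The projection in Theorem~\ref{thm:main} need not be an isometry. It would be
interesting to bound its smallest singular value in terms of the combinatorics of the
filtration, since this would quantify how far apart the two families of
representatives can be.

\appendix

\section{Edit Distance Stability and Classical Persistence Diagrams}
\label{app:stability}

In this appendix, we derive the edit distance inequalities of~\cite{GMW} from
Proposition~\ref{prop:mobius}. The strategy, which deduces stability from
functoriality, is due to McCleary and Patel~\cite{MP} and is also the one used
in~\cite{GMW}.

\paragraph{Classical Persistence Diagrams.}
Let $\beta^{i,k}$ be the rank of $H_\rho(K_i)\to H_\rho(K_k)$, with
$\beta^{0,k}=\beta^{i,n+1}=0$. The classical diagram $\pd$ vanishes on the diagonal,
and $\pd(i,j):=\beta^{i,j-1}-\beta^{i-1,j-1}+\beta^{i-1,j}-\beta^{i,j}$ for $i<j$.

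\paragraph{Categories and Edit Distances.}
A \emph{Galois connection} between finite linear posets is a pair of order-preserving
maps $f_\diamond,f^\diamond$ in opposite directions such that $f_\diamond p\le q$ if
and only if $p\le f^\diamond q$. Both maps act on segments coordinatewise, fixing
$\infty$, and the same equivalence holds for segments. In each category below, objects
are indexed by finite linear metric posets, and a morphism from an unprimed to a primed
object is a Galois connection subject to the stated condition.
\begin{itemize}
\item $\Fil(K)$: objects are filtrations of $K$. The condition is
$\Ffunc'=\Ffunc\circ f^\diamond$.
\item $\inn(V)$: objects are order-preserving functions $W$ from segments to subspaces
of $V$ such that $W_{i+1,j}\cap W_{i,j+1}=W_{i,j}$ for $1\le i<j\le n$. The condition
is $W'=W\circ f^\diamond$.
\item $\grpd(V)$: objects are functions $G$ from segments to subspaces of $V$ such
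that the sum of all values is direct. A morphism also includes a subspace-valued
function $\zeta$ supported on the diagonal. The sum of all values of $G'$ and $\zeta$
must be direct, and
\begin{equation}\label{eq:morphism}
\sum_{f_\diamond I\le J}G_I=\sum_{J'\le J}\big(G'_{J'}+\zeta_{J'}\big)
\qquad\text{for every segment }J.
\end{equation}
\item $\fnc$: objects are functions $\omega$ from segments to $\mathbb Z_{\ge0}$. The
condition is $\omega'(J)=\sum_{f_\diamond I=J}\omega(I)$ for all non-diagonal $J$.
\end{itemize}
The \emph{cost} of a morphism is the metric distortion of $f_\diamond$. The \emph{edit
distance} $d^E$ between two objects is the infimum of the total cost of a finite zigzag
of morphisms joining them. Definition~\ref{def:gpd} applies to any object of $\inn(V)$,
with $W_{0,j}:=0$.

\begin{theorem}[{Stability and lower bound~\cite[Theorems 4, 5 and 8]{GMW}}]
\label{thm:stability}
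For filtrations $\Ffunc,\Ffunc'$ of $K$ and any degree $\rho\ge0$,
\[
d^E_{\fnc}(\pd,\pd')\le d^E_{\grpd(V)}(G,G')\le d^E_{\inn(V)}(W,W')
\le d^E_{\Fil(K)}(\Ffunc,\Ffunc').
\]
The middle inequality holds for all objects $W,W'$ of $\inn(V)$, where $V$ is any
finite-dimensional inner product space, $G=\prhi(W)$ and $G'=\prhi(W')$.
\end{theorem}

The next lemma makes Proposition~\ref{prop:mobius} available throughout $\inn(V)$.

\begin{lemma}\label{lem:flags}
The objects of $\inn(V)$ are exactly the birth-death spaces of pairs of flags.
\end{lemma}

\begin{proof}
The spaces $Z_i\cap B_j$ clearly form an object. Conversely, given an object $W$, the
spaces $Z_i:=W_{i,n+1}$ and $B_i:=W_{i,i}$ for $1\le i\le n$ define a pair of flags.
We have $W_{i,j}\subseteq Z_i\cap B_j$, with equality for $j=n+1$. Let $i\le j\le n$
and $x\in Z_i\cap B_j$, and take the least $a\in\{i,\dots,j\}$ with $x\in W_{a,j}$. If
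$a>i$, then $x\in W_{a-1,n+1}$, and so
$x\in W_{a,k}\cap W_{a-1,k+1}=W_{a-1,k}$ for $k=n,n-1,\dots,j$ in turn. This
contradicts minimality, so $x\in W_{i,j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
We show that each assignment in $\Ffunc\mapsto W\mapsto G\mapsto\dim G$ turns a
morphism into a morphism with the same Galois connection, so that none of them
increases the edit distance. For the first, this is immediate from
$W_{i,j}=Z_i\cap B_j$. For the second, Lemma~\ref{lem:flags} and
Proposition~\ref{prop:mobius} show that $G$ and $G'$ are objects of $\grpd(V)$, and
that~\eqref{eq:morphism} holds with $\zeta=0$:
\[
\sum_{f_\diamond I\le J}G_I=\sum_{I\le f^\diamond J}G_I=W_{f^\diamond J}=W'_J
=\sum_{J'\le J}G'_{J'}.
\]
For the third, take dimensions in~\eqref{eq:morphism}, where both sums are direct. The
functions $J\mapsto\sum_{f_\diamond I=J}\dim G_I$ and
$J\mapsto\dim G'_J+\dim\zeta_J$ then have equal sums over every set $\{J':J'\le J\}$,
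so they agree by induction on $J$. Off the diagonal $\zeta$ vanishes, which gives the
condition in $\fnc$.

Finally, Proposition~\ref{prop:mobius} gives
\[
\beta^{i,k}=\dim Z_i-\dim W_{i,k}=\sum_{a\le i,\ b>k}\dim G_{a,b}\qquad(i\le k),
\]
so $\pd=\dim G$ off the diagonal. The identity Galois connection is therefore a
morphism of cost zero from $\dim G$ to $\pd$, and likewise from $\dim G'$ to $\pd'$.
\end{proof}

\begin{remark}
By~\eqref{eq:deathfirst}, $\rhi(L)$ extended by zero on the diagonal is $G$ with its
diagonal values removed. Taking these values as $\zeta$ gives a morphism of cost zero
from $G$ to $\rhi(L)$. Hence $\rhi(L)$ is stable as well, which
is~\cite[Theorem 11]{GMW}.
\end{remark}

\end{document}
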